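\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathsf m}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\bx}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\large Nonlinear occupation times of critical branching systems:\\
stable, Hermite and Brownian limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
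\medskip

Let $N$ be the $(d,\alpha,\beta)$-branching particle system in dimension $d>\alpha/\beta$, in equilibrium or started from a homogeneous Poisson field. Its occupation time fluctuations are known for the linear functionals $\int_0^T\la N_s,\varphi\ra ds$. We find the fluctuation limits of $\int_0^TF(N_s)ds$ for an arbitrary bounded local function $F$, in all these dimensions, the critical ones included. The basic example is the time during which a set is occupied. For $\beta<1$ the answer differs from the linear one. Below the dimension $\alpha(1+\beta)/\beta$ one may replace $F$ by a multiple of the particle density, and the limit is a $(1+\beta)$-stable process with long-range dependence. At that dimension the replacement is wrong by an explicit factor. Above it the limit is a L\'evy process whose stability index $d\beta/\alpha$ varies with the dimension. This lasts up to a new critical dimension $2\alpha/\beta$, from which on the limit is Brownian motion although the branching has infinite variance. For $\beta=1$ the limit is governed by the first non-vanishing derivative of the equilibrium mean of $F$ with respect to the density, and Hermite processes of all orders occur. The proofs use a log-Laplace equation with values in a convolution algebra of measures.

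\medskip
\noindent{\bf AMS 2020 subject classifications:} Primary 60F17, Secondary 60J80, 60G18, 60G52.\\
{\bf Key words:} Branching particle system, occupation time, additive functional, stable process, Hermite process, long-range dependence.

\section{Introduction}

Occupation time fluctuations of critical branching systems and superprocesses have been determined for homogeneous initial states \cite{CG,I,BGT1,BGT2,BGT3}, in equilibrium \cite{BZ,M1,M2}, and, by Bojdecki, Gorostiza and Talarczyk \cite{BGT4}, for inhomogeneous Poisson initial states. All these results concern the weighted occupation time $\int_0^t\la N_s,\varphi\ra ds$, in which every particle is counted separately. This functional is linear in $N$. Its Laplace transform is therefore given by a semilinear equation, on which most of the proofs rest. There is no such equation for the time during which a set is occupied, or holds exactly one particle, or holds more particles than another set. Our aim is to find the fluctuation limits of all functionals of this kind.

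We recall the model. Particles in $\R^d$ perform independent standard symmetric $\alpha$-stable motions, $0<\alpha\le2$. Each of them is replaced, at rate $V$ and at its current position, by a random number of particles with generating function $s+(1-s)^{1+\beta}/(1+\beta)$, where $0<\beta\le1$. The point measure formed by the particles at time $t$ is $N_t$. Put
\begin{equation}
\kappa=\frac V{1+\beta},\qquad \delta=\frac{d\beta}{\alpha},\qquad \zeta=\frac{\delta-1}{1+\beta}.
\end{equation}
Throughout the paper $d>\alpha/\beta$, that is, $\delta>1$. By \cite{GW}, the system started from a Poisson field of constant density $\theta$ then converges in law to an infinitely divisible invariant law $\nu_\theta$ of the same density. For continuous $0\le\varphi\le1$ with compact support,
\begin{equation}\label{equil}
\int\prod_{x\in\eta}(1-\varphi(x))\,\nu_\theta(d\eta)=\exp\Big\{-\theta\int\varphi\,dx+\theta\kappa\int_0^\infty\!\!\int v_s^{1+\beta}dx\,ds\Big\},
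\end{equation}
where $v\ge0$ solves the log-Laplace equation
\begin{equation}\label{LL}
v_t=\T_tv_0-\kappa\int_0^t\T_{t-s}v_s^{1+\beta}ds
\end{equation}
with $v_0=\varphi$, and $\T_t$ is the stable semigroup. For the Poisson system at time $t$, formula \eqref{equil} holds with $\int_0^t$ in place of $\int_0^\infty$.

Let $F(\eta)$ be a bounded measurable function which depends only on the restriction of the configuration $\eta$ to an open ball $A$. Fix $\theta>0$ and define
\begin{equation}
\Phi(\rho)=\int F\,d\nu_\rho,\qquad S(t)=\int_0^t\big(F(N_s)-\Phi(\theta)\big)ds,\qquad S_T(t)=S(Tt).
\end{equation}
We look for the norming and the limit of $S_T$ as $T\to\infty$.

The weighted occupation time has a single critical dimension, $\alpha(1+\beta)/\beta$. Its limit is always $(1+\beta)$-stable, with long-range dependence below that dimension and with independent increments from there on. One might expect $S_T$ to behave like $\Phi'(\theta)$ times the weighted occupation time. For $\beta<1$ we show that this is so only below the critical dimension. Above it, the limit is stable of index $\delta$ as long as $\delta<2$, and Brownian when $\delta\ge2$. The $\delta$-stable limit also appears in low dimensions when $\Phi'(\theta)=0$. For $\beta=1$ and $\Phi'(\theta)=0$ we obtain instead the Rosenblatt process and the higher Hermite processes, or Brownian motion.

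An interpretation of the critical dimension in terms of the model is mentioned as a problem in \cite{BGT4}. For a homogeneous system with $\beta<1$ our results suggest the following heuristic picture. A branching event with $j$ offspring raises the density noticeably in a region of volume of order $j$, for a time of order $j^{\alpha/d}$. The events that disturb a given point for longer than $r$ thus occur at a rate of order $\sum_{j>r^{d/\alpha}}j\cdot j^{-2-\beta}\asymp r^{-\delta}$. So $\delta$ is the tail index of the \emph{duration} of a burst, while $1+\beta$ is the tail index of its \emph{size}. Persistence begins where the duration has finite mean. Long-range dependence ends where the two indices meet. The new critical dimension $2\alpha/\beta$ is the border for finite variance of the duration.

The closest earlier results on nonlinear functionals concern other models. For Gaussian sequences, the classification by Hermite rank is due to Dobrushin and Major \cite{DM}, Taqqu \cite{T}, and Breuer and Major \cite{BM}. For moving averages, Ho and Hsing \cite{HH} used a rank defined through derivatives, together with an expansion in conditional expectations. Koul and Surgailis \cite{KS} and Surgailis \cite{Su} found that bounded functions of heavy-tailed moving averages can have fractional stable limits, or L\'evy limits of a different index. Theorem \ref{T1} is a counterpart of that phenomenon. For conservative particle systems, additive functionals and the role of $\Phi'$ are studied in \cite{KV,QJS,GJ}. Hermite processes were obtained from intersection local times of charged particles without branching in \cite{BGT5,Tr}. We know of no earlier fluctuation theorem for nonlinear additive functionals of the branching systems considered here.

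These systems are neither Gaussian nor linear in an independent noise, and they do not conserve particles. Our main tool is the observation that the \emph{law} of the part of a family lying in $A$ satisfies \eqref{LL} in a commutative Banach algebra. This gives an expansion of the semigroup of the system in total variation, and so for all $F$ at once.

We use the following notation. Lebesgue measure is $\lambda$, and $\la\eta,f\ra=\int f\,d\eta$. The stable motion has density $p_t$ and generator $\Delta_\alpha$, and $C_{\alpha,d}$ is defined by $\int_0^\infty p_t(x)dt=C_{\alpha,d}|x|^{\alpha-d}$. The area of the unit sphere is $\omega_d$. We write $\|\cdot\|_p$ for $L^p$ norms of random variables and $|\cdot|_p$ for those of functions on $\R^d$. The symbol $\Rightarrow_f$ means convergence of finite-dimensional distributions, and $\Rightarrow_C$ means weak convergence in $C([0,\tau])$ for every $\tau$. Complex powers are principal. The positive constants $C$ and $\eps$ may change from line to line.

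We state the results in Section 2 and prove them in Section 3.

\section{Results}

We shall see that $\Phi$ extends to an entire function. The \emph{rank} of $F$ is the least $k\ge1$ with $\Phi^{(k)}(\theta)\neq0$. It is infinite if $\Phi$ is constant. By $B$ we denote standard Brownian motion.

We first define the limit processes for $\beta<1$. For $\delta<1+\beta$, let $\xi$ be the process with
\begin{equation}\label{xi}
E\exp\Big\{i\sum_lz_l\xi_{t_l}\Big\}=\exp\Big\{\theta\kappa\int_{\R}\int_{\R^d}\Big(-i\int_0^\infty\chi(s+w)p_w(x)dw\Big)^{1+\beta}dx\,ds\Big\},
\end{equation}
where $\chi=\sum_lz_l1_{[0,t_l]}$. It is $(1+\beta)$-stable and self-similar of index $1-\zeta$, and it has stationary increments. It is the equilibrium version \cite{M2} of the long-range dependence process of \cite{BGT2}. Let $\vartheta$ be the L\'evy process with
\[
Ee^{iz\vartheta_1}=\exp\big\{\theta\kappa\,\alpha^{-1}\omega_dC_{\alpha,d}^{1+\beta}(-iz)^{1+\beta}\big\}.
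\]
Next, put
\begin{equation}\label{Lam}
\Lambda(x)=\int_0^\infty\big[\Phi(\theta+p_w(x))-\Phi(\theta)\big]dw,\qquad
c_\pm=\frac{\theta V}{\Gamma(1-\beta)}\int_{\R^d}\big(\Lambda^\pm(x)\big)^\delta dx.
\end{equation}
The constants $c_\pm$ are finite if $\delta>1+\beta$ or $\Phi'(\theta)=0$. In these cases, and for $\delta<2$, let $Y$ be the centered $\delta$-stable L\'evy process whose L\'evy measure gives mass $c_+r^{-\delta}$ to $(r,\infty)$ and mass $c_-r^{-\delta}$ to $(-\infty,-r)$.

\begin{theorem}\label{T1}
Let $\beta<1$ and let $N_0$ have law $\nu_\theta$.

\noindent(a) If $\delta<1+\beta$, then $T^{-(1-\zeta)}S_T\Rightarrow_C\Phi'(\theta)\,\xi$.

\noindent(b) If $\delta=1+\beta$, then
\[
(T\log T)^{-1/(1+\beta)}S_T\Rightarrow_f\Big(\frac\beta{1+\beta}\Big)^{1/(1+\beta)}\Phi'(\theta)\,\vartheta.
\]
(c) If $1+\beta<\delta<2$, or if $\delta\le1+\beta$ and $\Phi'(\theta)=0$, then $T^{-1/\delta}S_T\Rightarrow_fY$.

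\noindent(d) If $\delta=2$, then $(T\log T)^{-1/2}S_T\Rightarrow_f(c_++c_-)^{1/2}B$.

\noindent(e) If $\delta>2$, then $D_F=\lim_TES(T)^2/T$ exists in $[0,\infty)$, and $T^{-1/2}S_T\Rightarrow_CD_F^{1/2}B$.
\end{theorem}

Now let $\beta=1$, so that $\delta=d/\alpha$. Put
\begin{equation}
c_0=\frac{\theta Vp_1(0)}{2(\delta-1)},\qquad \sigma_u^2=\theta V\int_u^\infty|p_w|_2^2\,dw=c_0(2u)^{1-\delta}.
\end{equation}
The Hermite polynomials are defined by $e^{zx-z^2\sigma^2/2}=\sum_kh_k(x,\sigma^2)z^k/k!$. Let $Z^{k,H}$ be the Hermite process \cite{DM,T} of order $k$ and index $H\in(1/2,1)$, with variance one at time 1. It is fractional Brownian motion for $k=1$ and the Rosenblatt process for $k=2$.

\begin{theorem}\label{T2}
Let $\beta=1$, let $N_0$ have law $\nu_\theta$, and let $F$ have rank $k\le\infty$.

\noindent(a) If $d<\alpha(1+1/k)$, then, with $H=1-k(\delta-1)/2$,
\[
T^{-H}S_T\Rightarrow_C\Phi^{(k)}(\theta)\Big(\frac{c_0^k}{k!\,H(2H-1)}\Big)^{1/2}Z^{k,H}.
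\]
(b) If $d=\alpha(1+1/k)$, then $(T\log T)^{-1/2}S_T\Rightarrow_f\Phi^{(k)}(\theta)(2c_0^k/k!)^{1/2}B$.

\noindent(c) If $d>\alpha(1+1/k)$, then the conclusion of Theorem \ref{T1}(e) holds.
\end{theorem}

The initial state affects only the limits with long-range dependence. Let $\xi^0$ be defined by \eqref{xi} with $s$ restricted to $(0,\infty)$. Up to a constant factor, this is the process (2.1) of \cite{BGT4} with $\gamma=0$. For $\beta=1$, let $\mathcal W$ be space-time white noise and put
\begin{equation}\label{subH}
G_s^w=\sqrt{\theta V}\int_0^{s-w}\!\!\int_{\R^d}p_{s-r}(x)\mathcal W(dr\,dx),\qquad
\widetilde Z^k_t=\lim_{w\downarrow0}\int_{w\wedge t}^th_k(G^w_s,\sigma_w^2)ds .
\end{equation}
The process $\widetilde Z^1$ is a multiple of sub-fractional Brownian motion \cite{BGT1}.

\begin{theorem}\label{T3}
Let $N_0$ be Poisson with intensity $\theta\lambda$. Then the convergences in Theorems \ref{T1} and \ref{T2} hold with the same normings and limits, with two exceptions. In Theorem \ref{T1}(a) the limit is $\Phi'(\theta)\xi^0$. In Theorem \ref{T2}(a) it is $\Phi^{(k)}(\theta)\widetilde Z^k/k!$, and the limit in \eqref{subH} exists in $L^2$.
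\end{theorem}

\begin{corollary}\label{C}
Let $A'$ be a bounded Borel set of positive measure, and let $F(\eta)=1\{\eta(A')>0\}$, so that $S(t)$ is the centered time during which $A'$ is occupied. Then $F$ has rank one. Its limits in Theorems \ref{T1}--\ref{T3} are non-degenerate in every dimension $d>\alpha/\beta$, and $Y$ has only positive jumps.
\end{corollary}

\begin{remark}{\rm
(a) For Brownian particles with $\beta=1/2$, the five cases of Theorem \ref{T1} occur in dimensions $5$, $6$, $7$, $8$ and $d\ge9$. The time during which a ball is occupied then fluctuates on the scales
\[
T^{5/6},\qquad (T\log T)^{2/3},\qquad T^{4/7},\qquad (T\log T)^{1/2},\qquad T^{1/2}.
\]
The weighted occupation time fluctuates on the scale $T^{2/3}$ for all $d\ge7$.

\noindent(b) For $\delta=1+\beta$ and $\int\varphi\,dx=1$, the weighted occupation time has the limit $\vartheta$ \cite{BGT3,M2}. The time scales between $1$ and $T$ contribute to it evenly on a logarithmic scale. For bounded $F$ only the scales above $T^{1/(1+\beta)}$ contribute, which accounts for the factor in Theorem \ref{T1}(b).

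\noindent(c) Every rank occurs. If $F(\eta)=\sum_{l=1}^ka_lz_l^{\eta(A)}$ with distinct $z_l\in(0,1)$, then $\Phi(\rho)=\sum_la_le^{-m_l\rho}$ with distinct $m_l>0$, so the first $k$ derivatives at $\theta$ can be prescribed.

\noindent(d) If the rank is finite, then $c_++c_->0$. Indeed, for large $|x|$ the integrand defining $\Lambda(x)$ has the sign of $\Phi^{(k)}(\theta)$. The theorems leave the exact order of $S_T$ undetermined in only two situations: when $D_F=0$, and when $\Phi$ is constant, $\beta<1$ and $\delta\le2$. We do not treat inhomogeneous initial intensities.
}\end{remark}

\section{Proofs}

\subsection{Scheme of proofs}

Until Section \ref{poisson}, $(N_t)_{t\in\R}$ is stationary with filtration $(\F_t)$, and $\eta$ has law $\nu_\theta$. Let $P_u$ be the semigroup of the particle system. Put
\[
\rho_u(\eta)=\la\eta,p_u\ra,\qquad X_u=\rho_u-\theta,\qquad e_p(u)=\|P_uF(\eta)-\Phi(\theta)\|_p,
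\]
\[
F_t^u=E[F(N_t)\mid\F_{t-u}]=P_uF(N_{t-u}).
\]
We split $F(N_t)-\Phi(\theta)$ into the contributions $F^u_t-F^{2u}_t$ of dyadic time scales $u$. The next lemma shows which scales matter. On those scales, Proposition \ref{LE} replaces $P_uF$ by a function of the smoothed density $\rho_u$, which can be analyzed by stochastic calculus.

\begin{lemma}\label{block}
Let $1\le p\le2$. If $W_t$ is measurable and adapted, $E[W_t\mid\F_{t-u}]=0$ and $\|W_t\|_p\le a$, then
\[
\Big\|\sup_{\tau\le T}\Big|\int_0^\tau W_tdt\Big|\Big\|_p\le Ca\min(T,T^{1/p}u^{1-1/p}).
\]
\end{lemma}
\pf The bound $aT$ is trivial, so let $p>1$ and $u\le T$. The supremum is at most $\int_0^u\max_{m\le T/u}|\sum_{n=0}^mW_{s+nu}|ds$. For each $s$ the summands are martingale differences. Apply the inequalities of Doob and of von Bahr and Esseen \cite{BE}.\bx

Proposition \ref{LE} will show that $e_p(u)\to0$. Telescoping therefore gives, for $L\ge1$ and with sums over $u\in\{2^nL:n\in\mathbb Z\}$,
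\begin{align}
\Big\|\int_0^T(F(N_t)-F^L_t)dt\Big\|_p&\le CT^{1/p}\Big(1+\sum_{1\le u\le L}u^{1-1/p}e_p(u)\Big),\label{small}\\
\Big\|\sup_{\tau\le T}\Big|\int_0^\tau(F^L_t-\Phi(\theta))dt\Big|\Big\|_p&\le C\sum_{u\ge L}\min(T,T^{1/p}u^{1-1/p})\,e_p(u).\label{large}
\end{align}

Let $\pi_j$, $j\ge-1$, be the probability of having $j+1$ offspring. From the generating function, $\sum_jj\pi_j=0$ and, for real $y$,
\begin{equation}\label{pi}
\sum_j\pi_j(|jy|\wedge|jy|^2)\le C|y|^{1+\beta},\qquad
\sum_j\pi_j(e^{ijy}-1-ijy)=\frac{e^{-iy}(1-e^{iy})^{1+\beta}}{1+\beta}.
\end{equation}
If $\beta<1$, then $\pi_j\sim\beta j^{-2-\beta}/\Gamma(1-\beta)$. If $\beta=1$, then $\pi_{\pm1}=1/2$.

Let $\mathcal N(ds\,dx\,dj)$ record the times, places and sizes $j$ of the branching events. Its compensator is $V\,ds\,N_s(dx)\pi_j$, and $\Nt$ denotes the compensated measure. For fixed $t$, the process $\rho^t_s=\rho_{t-s}(N_s)$, $s\le t-1$, is a martingale. Summing Dynkin's formula over the particles gives the usual decomposition
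\begin{equation}\label{dec}
d\rho^t_s=\int jp_{t-s}(x)\,\Nt(ds\,dx\,dj)+dM^t_s .
\end{equation}
Here $M^t$ is the square integrable martingale due to the motion. It does not jump at branching times, and its jumps are at most $|p_{t-s}|_\infty$. With $\Gamma_\alpha f=\Delta_\alpha f^2-2f\Delta_\alpha f$ we have
\begin{equation}\label{motion}
d\la M^t\ra_s=\la N_s,\Gamma_\alpha p_{t-s}\ra ds\le C(t-s)^{-1-d/\alpha}\rho_s^t\,ds,
\end{equation}
by \eqref{heat} below. In particular, $\|M^t_{t-u}-M^t_{t-2u}\|_2\le Cu^{-d/(2\alpha)}$.

To identify finite-dimensional distributions we fix $\chi=\sum_lz_l1_{[0,t_l]}$ and study
\[
I_T=\sum_lz_lS_T(t_l)=\int\chi(t/T)\big(F(N_t)-\Phi(\theta)\big)dt.
\]

\subsection{Auxiliary estimates}

Let $q_t(x)=t^{-d/\alpha}(1+t^{-1/\alpha}|x|)^{-d-\alpha}$. We use the standard bounds
\begin{equation}\label{heat}
p_t+t^{1/\alpha}|\nabla p_t|+t|\partial_tp_t|\le Cq_t,\qquad \T_sq_t\le Cq_t\ \ (s\le t),\qquad \Gamma_\alpha p_t\le Ct^{-1-d/\alpha}p_t.
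\end{equation}
For $\alpha=2$ they follow by direct computation. For $\alpha<2$ they follow by scaling from $p_1\asymp q_1$ and $|\nabla p_1(x)|\le C(1+|x|)^{-d-\alpha-1}$; see \cite{BJ}.

Call $p\in[1,\infty)$ \emph{admissible} if $p<1+\beta$ or $\beta=1$.

\begin{lemma}\label{lin}
Let $u\ge1$ and $|f|_1+u^{d/\alpha}|f|_\infty\le1$. Then $Z=\la\eta-\theta\lambda,f\ra$ satisfies
\[
P(|Z|>y)\le Cu^{1-\delta}y^{-1-\beta}\quad(y>0),\qquad \|Z\|_p\le Cu^{-\zeta}\quad(p\text{ admissible}).
\]
\end{lemma}
\pf By splitting $f$ and approximating it in $L^1$, we may assume that $f\ge0$ is continuous with compact support. Note that $|\T_sf|_\infty\le C(u+s)^{-d/\alpha}$. Apply \eqref{equil} to $\varphi=1-e^{-zf}$, $z>0$. Since $zf-\varphi\le(zf)^{1+\beta}$ and $v_s\le z\T_sf$, we get $\log Ee^{-zZ}\le Cz^{1+\beta}u^{1-\delta}$. As $EZ=0$,
\[
e^{-1}P(|Z|>1/z)\le E(e^{-zZ}-1+zZ)\le\exp\{Cz^{1+\beta}u^{1-\delta}\}-1.
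\]
This proves the tail bound, and hence the moment bound for $p<1+\beta$.

Let $\beta=1$, and let $a_n(s,\cdot)$ be the Taylor coefficient of $z^n$ in $v_s$. By \eqref{LL},
\[
|a_n(s)|\le\T_sf^n+\kappa\sum_{l=1}^{n-1}\int_0^s\T_{s-r}|a_l(r)a_{n-l}(r)|dr .
\]
Since $|f|_\infty+\int_0^\infty|\T_rf|_\infty dr\le Cu^{-2\zeta}$, induction gives $|a_n(s)|\le C_nu^{-2(n-1)\zeta}\T_sf$. So for the Poisson system the $n$th cumulant of $\la N_s,f\ra$ is $O(u^{-n\zeta})$ for $n\ge2$, uniformly in $s$. The same then holds for the central moments. Let $s\to\infty$ and use Fatou's lemma.\bx

In the next lemma, $g$ is a real function or a kernel of finite signed measures, and $\|\cdot\|$ is the absolute value or the total variation norm. Integrals of kernels are taken setwise. For $u\ge1$ put
\[
\K g(u,x)=\int_{1/2}^\infty\!\int\big[p_u(x)-1_{\{s<u\}}p_{u-s}(x-y)\big]g(s,y)\,dy\,ds .
\]

\begin{lemma}\label{K}
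Suppose that $\|g(s,y)\|\le s^{-1-a}q_s(y)$ with $a>0$.

\noindent(a) If $a<1/2$, then $\|\K g(u,x)\|\le Cu^{-a}q_u(x)$.

\noindent(b) For admissible $p$, the $L^p$ norm of $\|\la\eta,\K g(u,\cdot)\ra\|$ is at most $C(u^{-a}+u^{-\zeta-1/2})$.
\end{lemma}
\pf By \eqref{heat}, the part $s>u/2$ of the integral has norm at most $Cu^{-a}q_u(x)$. This suffices for (a). It also suffices for (b), because $\|\la\eta,q_u\ra\|_p\le C$.

For $s\le u/2$ put $f_{s,y}=p_u-p_{u-s}(\cdot-y)$ and $r(s,y)=1\wedge(s/u+|y|u^{-1/\alpha})$. Since $1\wedge z\le z^{\alpha/2}$, we have $\int r(s,y)q_s(y)dy\le C(s/u)^{1/2}$. If $|y|\le u^{1/\alpha}$, then $|f_{s,y}|\le Cr(s,y)q_u$. Otherwise $q_s(y)\le C(s/u)q_u(y)$. Therefore
\[
\int|f_{s,y}(x)|q_s(y)dy\le C(s/u)^{1/2}q_u(x),
\]
and (a) follows on integrating in $s$.

Moreover, $f_{s,y}$ has integral zero and $|f_{s,y}|_1+u^{d/\alpha}|f_{s,y}|_\infty\le Cr(s,y)$. By Lemma \ref{lin} and Minkowski's inequality, the part $s\le u/2$ contributes to (b) at most
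\[
Cu^{-\zeta}\int_{1/2}^{u/2}s^{-1-a}(s/u)^{1/2}ds\le C(u^{-a}+u^{-\zeta-1/2}).
\]
This proves (b).\bx

\begin{lemma}\label{CF}
Let $J_T(s,x,j)$ be non-random real functions. Put $a_T=\sum_j\pi_j(|J_T|\wedge J_T^2)$ and $\Psi_T=V\sum_j\pi_j(e^{iJ_T}-1-iJ_T)$. If $\iint a_T\,dx\,ds$ is bounded and $\int\sup_xa_T\,ds\to0$, then
\[
E\exp\Big\{i\int J_T\,d\Nt\Big\}-\exp\Big\{\theta\iint\Psi_T\,dx\,ds\Big\}\to0 .
\]
\end{lemma}
\pf We have $|\Psi_T|\le Ca_T$. By Lemma \ref{lin},
\[
\limsup_TE\int|\la N_s-\theta\lambda,\Psi_T(s,\cdot)\ra|ds\le Cu^{-\zeta}
\]
for every $u\ge1$, so the left side is zero. The same holds with $|\Psi_T|$ in place of $\Psi_T$. The process
\[
\exp\Big\{i\int_{s\le t}J_T\,d\Nt-\int_{-\infty}^t\la N_s,\Psi_T(s,\cdot)\ra ds\Big\}
\]
is a local martingale with limit 1 at $-\infty$. Stop it when $\int^t\la N_s,|\Psi_T(s,\cdot)|\ra ds$ reaches a large constant. The stopped process is bounded and has mean 1, and the probability of stopping tends to zero. The lemma follows.\bx

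\subsection{Local equilibrium}

\begin{proposition}\label{LE}
The function $\Phi$ is entire, and $|\Phi^{(l)}(\rho)|\le C(1+\rho)^{-l/2}$ for $\rho\ge0$ and $l=0,1,2$. For $u\ge1$ the following hold.

\noindent(a) For admissible $p$,
\[
\|P_uF(\eta)-\Phi(\rho_u(\eta))\|_p\le C(u^{1-\delta}+u^{-\zeta-1/2}).
\]
In particular, $e_p(u)\le Cu^{-\zeta}$.

\noindent(b) If $\beta=1$ and $\Phi^{(l)}(\theta)=0$ for $1\le l<k$, then
\[
\Big\|P_uF(\eta)-\Phi(\theta)-\frac{\Phi^{(k)}(\theta)}{k!}h_k(X_u(\eta),\sigma_u^2)\Big\|_2\le C(u^{-k\zeta-\eps}+u^{-1/2-\eps}).
\]
\end{proposition}

\pf Let $\mathcal B$ be the space of finite signed measures on the set of finite configurations in $A$. Superposition of configurations defines a convolution. With it and the total variation norm, $\mathcal B$ is a commutative Banach algebra whose unit 1 is the point mass at the empty configuration. We write $F[\mathsf b]=\int F\,d\mathsf b$.

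\emph{The equation.} Let $1-v_t(x)\in\mathcal B$ be the law of the restriction to $A$ of the family, at time $t$, of one particle started from $x$. Then $v_t(x)=a(1-R)$, where $a\le\T_t1_A(x)$ is the probability that this restriction is not empty and $R$ is a probability measure. The expression
\[
v_t(x)^{1+\beta}=a^{1+\beta}(1-R)^{1+\beta}
\]
is defined by the binomial series, whose coefficients are absolutely summable. Thus $\|v_t(x)\|\le Cq_t(x)$ and $\|v_t(x)^{1+\beta}\|\le Ct^{-\delta}q_t(x)$ for $t\ge1/2$.

The law of a superposition of independent families is the product of their laws. So conditioning on the first branching gives \eqref{LL} in $\mathcal B$, exactly as for generating functions, and
\begin{equation}\label{prod}
P_uF(\eta)=F\Big[\prod_{x\in\eta}(1-v_u(x))\Big].
\end{equation}
Since $\delta>1$, equation \eqref{LL} shows that $\m=\lim_t\int v_t(x)dx$ exists in norm. It is again of the form $c(1-R)$ with $c\ge0$ and $R$ a probability measure.

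The Poisson system of density $\rho$, restricted to $A$, has law $\exp\{-\rho\int v_tdx\}$ at time $t$. Letting $t\to\infty$ gives
\begin{equation}\label{Phi}
\Phi(\rho)=F[e^{-\rho\m}]=\sum_{n\ge0}e^{-c\rho}\frac{(c\rho)^n}{n!}F[R^n].
\end{equation}
Hence $\Phi$ is entire. Differentiating the Poisson weights once or twice multiplies them by $(n-c\rho)/\rho$ or $((n-c\rho)^2-n)/\rho^2$. This gives the bounds on $\Phi'$ and $\Phi''$.

Put $g_1(s,\cdot)=\kappa v_s^{1+\beta}$ for $s>1$, and $g_1(s,\cdot)=(2s-1)\kappa v_s^{1+\beta}-2v_s$ for $1/2\le s\le1$. Duhamel's formula for $((2s-1)\wedge1)v_s$ gives $v_u=-\int_{1/2}^u\T_{u-s}g_1(s,\cdot)ds$ for $u\ge1$. Hence $\m=-\iint g_1$, and
\begin{equation}\label{vK}
v_u=\m p_u+\K g_1(u,\cdot),\qquad \|g_1(s,y)\|\le Cs^{-\delta}q_s(y).
\end{equation}

\emph{Part (a).} Both $1-v_u(x)$ and $e^{-v_u(x)}$ are probability measures, and their distance is at most $Cq_u(x)^2$. Exchanging the factors in \eqref{prod} one at a time, as in Le Cam's Poisson approximation \cite{LC}, we get
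\begin{equation}\label{lecam}
\big|P_uF(\eta)-F[e^{-\la\eta,v_u\ra}]\big|\le Cu^{-d/\alpha}\la\eta,q_u\ra .
\end{equation}
For $\mathsf b$ on the segment from $\la\eta,v_u\ra$ to $\rho_u\m$, the element $e^{-\mathsf b}$ is a probability measure. Therefore
\[
\|e^{-\la\eta,v_u\ra}-e^{-\rho_u\m}\|\le\|\la\eta,\K g_1(u,\cdot)\ra\|.
\]
Now apply Lemma \ref{K}(b) with $a=\delta-1$. The bound on $e_p(u)$ then follows from Lemma \ref{lin}.

\emph{Part (b).} We first show that $v_u$ is a polynomial in the single element $\m$, up to a small error. Fix an irrational $a\in(3\zeta/2,2\zeta)$, so that $q_s^2\le s^{-1-a}q_s$ for $s\ge1$. Let $n$ be the least integer with $na>1/2$. Define real functions by
\[
w_1(u,\cdot)=p_u,\qquad w_j=\kappa\K\Big(1_{\{s>1\}}\sum_{l=1}^{j-1}w_lw_{j-l}\Big)\quad(2\le j\le n).
\]
We claim that for $1\le j\le n$ there are kernels $g_j$ such that
\begin{equation}\label{ind}
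|w_j(u,\cdot)|\le Cu^{-(j-1)a}q_u,\qquad v=\sum_{l\le j}\m^lw_l+\K g_j,\qquad\|g_j(s,\cdot)\|\le Cs^{-1-ja}q_s .
\end{equation}
For $j=1$ this is \eqref{vK}. Suppose that it holds up to some $j<n$. Then $ja<1/2$, and Lemma \ref{K}(a) bounds both $w_{j+1}$ and $\K g_j$ by $Cu^{-ja}q_u$. The identity in \eqref{ind} holds for $j+1$ if we take $g_{j+1}=g_1$ for $s\le1$ and
\[
g_{j+1}=\kappa\Big(v^2-\sum_{l+l'\le j+1}\m^{l+l'}w_lw_{l'}\Big)\quad\text{for }s>1 .
\]
Insert here the expansion of $v$ of order $j$. Each term that remains contains $\K g_j$, or a product $w_lw_{l'}$ with $l+l'\ge j+2$. Its norm is thus at most $Cs^{-ja}q_s^2$. This proves the claim.

In the rest of the proof, $O(\cdot)$ refers to every $L^p$, $p<\infty$. We have $\theta\int w_2(u,x)dx=\sigma_u^2/2$. Lemma \ref{lin} gives
\[
\la\eta,w_2\ra=\sigma_u^2/2+O(u^{-a-\zeta}),\qquad \la\eta,w_j\ra=O(u^{-(j-1)a})\quad(j\ge3).
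\]
Here $a+\zeta>2\zeta$, and $(j-1)a>j\zeta$ for $j\ge3$. Applying Lemma \ref{K}(b) to $g_n$, we obtain
\begin{equation}\label{W}
W:=\la\eta,v_u\ra-\theta\m=\m X_u+\tfrac12\m^2\sigma_u^2+\sum_{j=2}^n\m^jZ_j+\mathsf r,
\end{equation}
with real variables $Z_j=O(u^{-j\zeta-\eps})$ and with $\|\mathsf r\|=O(u^{-1/2-\eps})$. If $n=1$, the term with $\sigma_u^2$ may be inserted because $2\zeta>1/2$.

We may assume that $\Phi(\theta)=0$. Let $\ell(\mathsf b)=F[e^{-\theta\m}\mathsf b]$. By \eqref{Phi},
\begin{equation}\label{ell}
\ell((-\m)^j)=\Phi^{(j)}(\theta),
\end{equation}
which vanishes for $0\le j<k$. By \eqref{lecam}, $P_uF(\eta)=\ell(e^{-W})+O(u^{-1})$.

The variable $\ell(e^{-W})$ is bounded. Considering $\|W\|\le1$ and $\|W\|>1$ separately, we see that it differs from $\sum_{l\le m}\ell((-W)^l)/l!$ by at most $C\|W\|^{m+1}$. This is $O(u^{-1})$ for a large fixed $m\ge k$.

Now insert \eqref{W} in $\sum_{l\le m}(-W)^l/l!$. The terms containing $\mathsf r$ are $O(u^{-1/2-\eps})$. The others form a polynomial in $-\m$ whose $j$th coefficient is real and $O(u^{-j\zeta})$. Its $k$th coefficient is $h_k(X_u,\sigma_u^2)/k!+O(u^{-k\zeta-\eps})$. An application of \eqref{ell} completes the proof.\bx

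\subsection{Proofs of Theorems \ref{T1}(e) and \ref{T2}(c)}\label{diff}

In both cases $e_2(u)\le Cu^{-1/2-\eps}$. For $\beta=1$ this follows from Proposition \ref{LE}(b), because $k\zeta>1/2$; if the rank is infinite we use any large $k$. For $\beta<1$ we have $e_2(u)^2\le Ce_p(u)^p\le Cu^{-p\zeta}$ for $p<1+\beta$, and $p\zeta>1$ when $p$ is close to $1+\beta$.

The rest is a martingale approximation in the spirit of \cite{MW}, written so that it also applies to the Poisson system. By \eqref{large}, replacing $S(\tau)$ by $S^L(\tau)=\int_0^\tau(F(N_t)-F^L_t)dt$ causes an error whose supremum over $\tau\le T$ has $L^2$ norm at most $CL^{-\eps}T^{1/2}$. For fixed $L$, telescoping gives $S^L(m)=U_1+\dots+U_m+O(L)$, where
\[
U_n=\int_{n-1}^{n+L}\big(E[F(N_t)\mid\F_n]-E[F(N_t)\mid\F_{(n-1)\vee(t-L)}]\big)dt .
\]
The $U_n$ are bounded martingale differences, and $E[U_n^2\mid\F_{n-1}]=g(N_{n-1})$ for a bounded function $g$.

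Let $g_R(\eta)$ be the value of $g$ at the restriction of $\eta$ to $\{|x|<R\}$. Coupling the systems started from these two configurations gives
\[
E|g(N_n)-g_R(N_n)|\le C_L\int_0^{L+1}\!\!\int_{|x|\ge R}\T_t1_A\,dx\,dt,
\]
which tends to zero as $R\to\infty$. Proposition \ref{LE}(a), applied to $g_R$, shows that $E[g_R(N_{n+u})\mid\F_n]\to\int g_R\,d\nu_\theta$ in $L^1$ as $u\to\infty$, uniformly in $n$. Hence $m^{-1}\sum_{n<m}g(N_n)$ converges in probability to $D^L=\int g\,d\nu_\theta$.

The martingale functional central limit theorem \cite[Ch.~VIII]{JS} now gives $T^{-1/2}S^L(T\cdot)\Rightarrow_C(D^L)^{1/2}B$. Moreover,
\[
\limsup_T\big|T^{-1/2}\|S(T)\|_2-(D^L)^{1/2}\big|\le CL^{-\eps}.
\]
So $D_F=\lim_LD^L$ exists, and the assertion follows on letting $L\to\infty$.\bx

\subsection{Proof of Theorem \ref{T1}(a) and (b)}

In this section and the next, $\beta<1$, $\delta\le2$ and $b=T^{1/\delta}$. Then $\delta-1-\zeta=\beta\zeta<1/2$, so the bound in Proposition \ref{LE}(a) is $Cu^{1-\delta}$. The tail bound of Lemma \ref{lin} shows that $E(|X_u|\wedge X_u^2)$ is at most $Cu^{1-\delta}$, and so is $E(1\wedge|X_u|^p)$ for $p>1+\beta$. Consequently
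\begin{gather}
e_p(u)^p\le Cu^{1-\delta}\qquad(1+\beta<p\le2),\label{ep}\\
\|P_uF(\eta)-\Phi(\theta)-\Phi'(\theta)X_u(\eta)\|_1\le Cu^{1-\delta}.\label{e1}
\end{gather}

Now let $\delta\le1+\beta$. By \eqref{small} with $p=2$, replacing $F(N_t)$ by $F^b_t$ changes $I_T$ by $O(T^{1/2}b^{1-\delta/2})=O(b)$. By \eqref{e1}, replacing $F^b_t-\Phi(\theta)$ by $\Phi'(\theta)(\rho^t_{t-b}-\theta)$ costs $O(Tb^{1-\delta})=O(b)$.

Integrate \eqref{dec} from $-\infty$, where $\rho_s^t$ tends to $\theta$. By Lemma \ref{block} and \eqref{motion}, the motion contributes at most $C\sum_{u\ge b}(Tu)^{1/2}u^{-d/(2\alpha)}=O(T^{1/2})$. Thus, in $L^1$,
\begin{equation}\label{BG}
I_T=\Phi'(\theta)\int j\phi_T(s,x)\,d\Nt+O(b),\qquad \phi_T(s,x)=\int_b^\infty\chi\Big(\frac{s+w}T\Big)p_w(x)dw .
\end{equation}

Let $n_T$ be the norming in the theorem. Then $b=o(n_T)$ and $T=o(n_T^{1+\beta})$. Since $d>\alpha$, we have $\sup_x|\phi_T(s,x)|\le C(1+|s|/T)^{-1}$. By \eqref{pi} and Lemma \ref{CF}, it remains to show that $\phi_T/n_T$ is bounded in $L^{1+\beta}(ds\,dx)$ and to find the limit of
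\begin{equation}\label{expo}
\theta\kappa\iint(-i\phi_T/n_T)^{1+\beta}dx\,ds .
\end{equation}
We use $|p_w|_{1+\beta}=Cw^{-\delta/(1+\beta)}$.

In case (a), scaling turns \eqref{expo} into the exponent of \eqref{xi} with the $w$-integral starting at $b/T$, and $b/T\to0$. The function $\int_0^\infty|\chi(s+w)|p_w\,dw$ has norm at most $C(1+|s|)^{-\delta/(1+\beta)}$ in $L^{1+\beta}(\R^d)$. So dominated convergence applies.

For tightness, choose $p<1+\beta$ with $p(1-\zeta)>1$. Formula \eqref{small} with $L=T=t$, together with $e_p(u)\le Cu^{-\zeta}$, gives $\|S(t)\|_p\le Ct^{1-\zeta}$ for $t\ge1$. For $t\le1$ this bound is trivial. By stationarity, Kolmogorov's criterion applies.

In case (b), $|p_w|_{1+\beta}=C/w$. By Minkowski's inequality, the distance in $L^{1+\beta}(ds\,dx)$ between $\phi_T$ and $\chi(s/T)\int_b^Tp_w(x)dw$ is at most
\[
C\int_0^Tw^{1/(1+\beta)}\frac{dw}w+C\Big(\int(1+|s|/T)^{-1-\beta}ds\Big)^{1/(1+\beta)}=O(T^{1/(1+\beta)})=o(n_T).
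\]
Now $(d-\alpha)(1+\beta)=d$. On the region $Kb^{1/\alpha}\le|x|\le T^{1/\alpha}/K$, the ratio of $\int_b^Tp_w(x)dw$ to $C_{\alpha,d}|x|^{\alpha-d}$ is close to 1 when $K$ is large. By scaling, the remaining $x$ contribute $O_K(1)$ to the integral below. Hence
\[
\int\Big(\int_b^Tp_w(x)dw\Big)^{1+\beta}dx\sim\frac{\omega_dC_{\alpha,d}^{1+\beta}}\alpha\log\frac Tb
=\frac{\omega_dC_{\alpha,d}^{1+\beta}}\alpha\cdot\frac\beta{1+\beta}\log T .
\]
So \eqref{expo} tends to $\frac\beta{1+\beta}\theta\kappa\alpha^{-1}\omega_dC_{\alpha,d}^{1+\beta}\int(-i\chi(s))^{1+\beta}ds$, as required.\bx

\subsection{Proof of Theorem \ref{T1}(c) and (d)}

Put $\Phi_0(y)=\Phi(\theta+y)-\Phi(\theta)$. The next lemma says that, to leading order, the branching events act separately from one another.

\begin{lemma}\label{ito1}
For $u\ge1$,
\[
\Big\|F^u_t-F^{2u}_t-\int_{t-2u<s\le t-u}\Phi_0(jp_{t-s}(x))\,d\Nt\Big\|_2\le Cu^{(1-\delta)/2-\eps}.
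\]
\end{lemma}
\pf Write $\rho_s=\rho_s^t$ and $f_s=p_{t-s}$. All time integrals are over $(t-2u,t-u]$. Since $F$ is bounded, Proposition \ref{LE}(a) with $1<p<1+\beta$ gives $\|P_uF-\Phi(\rho_u)\|_2^2\le Cu^{(1-\delta)p}$. So we may replace $F^u_t-F^{2u}_t$ by $\Phi(\rho_{t-u})-\Phi(\rho_{t-2u})$. By It\^o's formula, this equals
\[
\int\big[\Phi(\rho_{s-}+jf_s(x))-\Phi(\rho_{s-})\big]d\mathcal N+\int\Phi'(\rho_{s-})dM^t_s+R,
\]
where $|R|\le C\int(1+\rho_{s-})^{-1}d[M^t]_s$.

The second term is $O(u^{-d/(2\alpha)})$ in $L^2$. By \eqref{motion}, the process bounding $R$ has compensator at most $Cu^{-d/\alpha}$, and its jumps are at most $Cu^{-2d/\alpha}$. So $\|R\|_2\le Cu^{-d/\alpha}$. Both errors are small enough, since $d/\alpha\ge\delta$.

We turn to the first term. With $y=jf_s(x)(1+\rho)^{-1/2}$, the bounds on $\Phi'$ and $\Phi''$ give
\[
|\Phi(\rho+jf_s(x))-\Phi(\rho)-jf_s(x)\Phi'(\rho)|\le C(|y|\wedge y^2).
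\]
Also $\la N_s,f_s^{1+\beta}\ra\le Cu^{-\delta}\rho_s$. By \eqref{pi}, the compensator of the first term is therefore at most $Cu^{-\delta}\int\rho_s^{1/2}ds$ in absolute value. This is $O(u^{1-\delta})$ in $L^2$, so $\mathcal N$ may be replaced by $\Nt$.

Finally, $|\Phi(\rho+y)-\Phi(\rho)-\Phi_0(y)|\le C(1\wedge|y|)(1\wedge|\rho-\theta|)$ for $\rho\ge0$ and $y\ge-p_1(0)$. Replacing $\rho_{s-}$ by $\theta$ in the integrand thus causes an error with second moment at most
\[
Cu^{-\delta}\int E\big[\rho_s(1\wedge|\rho_s-\theta|)\big]ds\le Cu^{1-\delta-\zeta}.
\]
This proves the lemma.\bx

By Lemma \ref{block}, the error in Lemma \ref{ito1} contributes to $I_T$ at most
\begin{equation}\label{err}
CT^{1/2}u^{1-\delta/2-\eps}\quad\text{in }L^2 .
\end{equation}
Let $\Lambda_{a,c}(x)=\int_a^c\Phi_0(p_w(x))dw$ and $\Lambda^*(x)=\int_0^\infty|\Phi_0(p_w(x))|dw$. By scaling, for $z>0$,
\begin{equation}\label{scal}
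\int_a^c\Phi_0(zp_w(x))dw=z^{\alpha/d}\Lambda_{az^{-\alpha/d},\,cz^{-\alpha/d}}(z^{-1/d}x).
\end{equation}
We have $\Lambda^*(x)\le C(1\wedge|x|^{\alpha-d})$ in general, and $\Lambda^*(x)\le C(1\wedge|x|^{\alpha-2d})$ if $\Phi'(\theta)=0$. Hence $\Lambda^*\in L^\delta(\R^d)$ in cases (c) and (d).

\medskip\noindent{\bf Proof of case (c).} Let $K$ be a large power of 2. By \eqref{small} and \eqref{ep}, the scales below $b/K$ contribute at most $CK^{\delta/2-1}+o(1)$ to $I_T/b$ in $L^2$. By \eqref{large}, the scales above $Kb$ contribute at most $CK^{1-\delta/p}$ in $L^p$. Here we take $p\in(1+\beta,\delta)$ and use \eqref{ep} if $\delta>1+\beta$. If $\Phi'(\theta)=0$, we take $p=1$ and use \eqref{e1}.

By Lemma \ref{ito1}, \eqref{err} and Fubini's theorem, the remaining scales contribute $o(1)$ plus the $\Nt$-integral of
\[
\frac1b\int_{b/K}^{Kb}\chi\Big(\frac{s+w}T\Big)\Phi_0(jp_w(x))dw .
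\]
Put $y=b^{-1/\alpha}x$ and $z=b^{-d/\alpha}j$. This kernel is bounded by $C_K(1\wedge|z|q_1(y))$. So the sum of its squares with weights $\pi_j$ is at most $C_K(b^{-d/\alpha}q_1(y))^{1+\beta}$, and the integral of this bound in $x$ is $C_K/T$.

Replacing $\chi((s+w)/T)$ by $\chi(s/T)$ changes the kernel only for $s$ in a set of length $O(b)$. It therefore causes an error with second moment $O(b/T)$. The kernel becomes $\chi(s/T)J^K(y,z)$, where
\[
J^K(y,z)=\int_{1/K}^K\Phi_0(zp_w(y))dw,
\]
and the same bound verifies the hypotheses of Lemma \ref{CF}. Since $Tb^{-\delta}=1$, the asymptotics of $\pi_j$ and dominated convergence show that the exponent in that lemma tends to
\[
\frac{\theta V\beta}{\Gamma(1-\beta)}\int ds\int_{\R^d}dy\int_0^\infty\big(e^{i\chi(s)J^K}-1-i\chi(s)J^K\big)\frac{dz}{z^{2+\beta}}.
\]

By \eqref{scal}, $J^K(y,z)\to z^{\alpha/d}\Lambda(z^{-1/d}y)$ as $K\to\infty$, and $|J^K|$ is bounded by the same expression with $\Lambda^*$. For $r>0$,
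\[
\iint1\{\pm z^{\alpha/d}\Lambda(z^{-1/d}y)>r\}\,dy\frac{dz}{z^{2+\beta}}=\frac{r^{-\delta}}\beta\int(\Lambda^\pm)^\delta dy,
\]
and likewise for $\Lambda^*$. As $1<\delta<2$, dominated convergence shows that the exponent tends to $\log E\exp\{i\sum_lz_lY_{t_l}\}$ as $K\to\infty$. This proves (c).

\medskip\noindent{\bf Proof of case (d).} Let $L$ be a power of 2 with $L\asymp T^{1/2}$. The scales below 1 contribute $O(T^{1/2})$ to $I_T$ by \eqref{small}. So do the scales above $L$, by \eqref{large} with $1+\beta<p<2$. The sum of the errors \eqref{err} is $O(T^{1/2})$ as well.

Put $J(x,j)=\int_1^L\Phi_0(jp_w(x))dw$. Now $2\alpha/d=\beta$, and $|\Phi_0(p_w)|_2\le C(1\wedge w^{-1/\beta})$. Hence $|\Lambda_{a,c}|_2\le C(1\wedge c)$, and $\Lambda_{a,c}\to\Lambda$ in $L^2$ as $a\to0$ and $c\to\infty$. By \eqref{scal},
\begin{align*}
\sum_j\pi_j\int J(x,j)^2dx&=O(1)+\sum_{j\ge1}\pi_jj^{1+\beta}\,|\Lambda_{j^{-\alpha/d},\,Lj^{-\alpha/d}}|_2^2\\
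&=\Big(\frac{\beta|\Lambda|_2^2}{\Gamma(1-\beta)}+o(1)\Big)\log L^{d/\alpha}=\Big(\frac{|\Lambda|_2^2}{\Gamma(1-\beta)}+o(1)\Big)\log T .
\end{align*}
With $|\Phi_0|$ in place of $\Phi_0$, the same sum is $O(\log T)$. So replacing $\chi((s+w)/T)$ by $\chi(s/T)$ causes an error with second moment $O(L\log T)$, and
\[
I_T=\int\chi(s/T)J(x,j)\,d\Nt+O(T^{1/2}).
\]
We have $|J|\le CL=o((T\log T)^{1/2})$ and $\sup_x\sum_j\pi_jJ^2\le C\sum_j\pi_j|j|^\beta<\infty$. Lemma \ref{CF} therefore applies to $\chi(s/T)J/(T\log T)^{1/2}$, and its exponent tends to $-\frac12(c_++c_-)\int\chi^2ds$.\bx

\subsection{Proof of Theorem \ref{T2}(a)}\label{herm}

Let $\beta=1$. We first show that, as a field indexed by $w>0$ and $s\in\R$,
\begin{equation}\label{gauss}
T^\zeta X_{Tw}(N_{Ts})\Rightarrow_fG(w,s),
\end{equation}
where $G$ is centered Gaussian with
\[
EG(w,s)G(w',s')=\theta V\int_{-\infty}^{s\wedge s'}p_{w+w'+s+s'-2r}(0)\,dr=c_0(w+w'+|s-s'|)^{1-\delta}.
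\]
By \eqref{dec} and \eqref{motion}, the left side of \eqref{gauss} equals
\[
T^\zeta\int_{r\le Ts}jp_{T(w+s)-r}(x)\,\Nt(dr\,dx\,dj)+O(T^{-1/2}).
\]
Linear combinations of these kernels tend to zero uniformly and, by scaling, satisfy the hypotheses of Lemma \ref{CF}. That lemma gives \eqref{gauss}. By Lemma \ref{lin}, all moments converge as well.

Now let $k\zeta<1/2$, so that $H=1-k\zeta$. Proposition \ref{LE}(b) gives $e_2(u)\le Cu^{-k\zeta}$. As in the proof of Theorem \ref{T1}(a), it follows that $\|S(t)\|_2\le Ct^H$, which implies tightness.

By \eqref{small}, replacing $F(N_t)$ by $F^{Tw}_t$ changes $T^{-H}S_T(t)$ by at most $Cw^{H-1/2}+o(1)$ in $L^2$. By Proposition \ref{LE}(b) and \eqref{gauss}, the modified process converges in finite-dimensional distributions to
\begin{equation}\label{hw}
\frac{\Phi^{(k)}(\theta)}{k!}\int_0^th_k(G(w,s-w),\sigma_w^2)ds .
\end{equation}
To justify the passage to the integral, approximate it by Riemann sums. The mean square error of this approximation converges to the corresponding error for \eqref{hw}, which is small for fine partitions.

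By scaling and stationarity, the integral in \eqref{hw} has the same law, as a process, as $w^H\int_0^{t/w}h_k(G(1,s),\sigma_1^2)ds$. The integrand has covariance $k!\,c_0^k(2+|s-s'|)^{2H-2}$. Hence, as $w\to0$, the integral may be replaced by the sum over integer $s$, with an error tending to zero in $L^2$.

We now use the theorem of Dobrushin, Major and Taqqu \cite{DM,T}. It states that if $(g_m)$ is a centered stationary Gaussian sequence with $Eg_0g_m\sim c_0m^{-2(1-H)/k}$ and $1/2<H<1$, then
\[
n^{-H}\sum_{1\le m\le nt}h_k(g_m,Eg_0^2)\Rightarrow_f\Big(\frac{k!\,c_0^k}{H(2H-1)}\Big)^{1/2}Z^{k,H}_t .
\]
Taking $w=1/n\to0$ completes the proof.\bx

\subsection{Proof of Theorem \ref{T2}(b)}\label{crit}

Now $k\zeta=1/2$. Put $H_w(s)=h_{k-1}(X_w(N_{s-}),\sigma_w^2)$. We claim that, in $L^2$,
\begin{equation}\label{ito2}
F^u_t-F^{2u}_t=\frac{\Phi^{(k)}(\theta)}{(k-1)!}\int_{t-2u<s\le t-u}jH_{t-s}(s)p_{t-s}(x)\,d\Nt+O(u^{-1/2-\eps}).
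\end{equation}
By Proposition \ref{LE}(b), it suffices to consider the increment of $h_k(x_s,a_s)$ over this interval, where $x_s=\rho_s^t-\theta$ and $a_s=\sigma_{t-s}^2$. It\^o's formula gives
\[
dh_k=kh_{k-1}dx+\binom k2h_{k-2}\,(d[x]-da)+\sum_{l\ge3}\binom klh_{k-l}\,(\Delta x)^l,
\]
with the polynomials on the right evaluated at $(x_{s-},a_s)$. The jumps of $x$ are at most $Cu^{-\delta}$. By Lemma \ref{lin} and the inequalities of Doob and Burkholder, $\sup|x_s|$ and the square root of the increment of $[x]$ are $O(u^{-\zeta})$ in every $L^p$. We obtain the following bounds.
\begin{itemize}
\item The terms with $l\ge3$ and the martingale $\int h_{k-2}\,d([x]-\la x\ra)$ are $O(u^{-k\zeta-(\delta-\zeta)})$.
\item We have $d\la x\ra-da=\big(V\la N_s-\theta\lambda,p_{t-s}^2\ra+\la N_s,\Gamma_\alpha p_{t-s}\ra\big)ds$, and this density is $O(u^{-\delta-\zeta}+u^{-\delta-1})$. So $\int h_{k-2}(d\la x\ra-da)=O(u^{-k\zeta-\zeta}+u^{-k\zeta-1})$.
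\item By \eqref{motion}, $\int h_{k-1}dM^t=O(u^{-k\zeta-1/2})$.
\end{itemize}
This proves \eqref{ito2}.

Let $L$ be a power of 2 with $L\asymp T/\log T$. By \eqref{large}, the scales above $L$ contribute $O(T^{1/2}\log\log T)$ to $S_T(t)$. By Lemma \ref{block}, the scales below 1 and the errors in \eqref{ito2} contribute $O(T^{1/2})$. Define
\[
\phi(s,x)=\int_1^LH_w(s)p_w(x)dw,\qquad \mathcal M_\tau=\int_{0<s\le\tau}j\phi(s,x)\,d\Nt .
\]
With $\Xi_{w,r}(s)=w^2H_w(s)H_{rw}(s)\la N_s,p_wp_{rw}\ra$ we have
\begin{equation}\label{QV}
\la\mathcal M\ra_\tau=V\int_1^L\frac{dw}w\int_{1/w}^{L/w}dr\int_0^\tau\Xi_{w,r}(s)ds .
\end{equation}
Since $2(k-1)\zeta+\delta=2$, Lemma \ref{lin} gives, for $w\ge1$, $rw\ge1$ and every $p$,
\begin{equation}\label{dom}
\|\Xi_{w,r}(s)\|_p\le Cr^{-(k-1)\zeta}(1+r)^{-\delta}.
\end{equation}
The right side is integrable on $(0,\infty)$.

Sum the stochastic integrals in \eqref{ito2} over the scales $1\le u<L$, and integrate in time over $[0,Tt]$. The kernel obtained differs from that of $\mathcal M_{Tt}$ only for $s$ within distance $L$ of $0$ or $Tt$. By \eqref{dom}, the difference of the two integrals has second moment $O(L\log L)=O(T)$. Hence
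\[
S_T(t)=\frac{\Phi^{(k)}(\theta)}{(k-1)!}\,\mathcal M_{Tt}+o\big((T\log T)^{1/2}\big).
\]

Fix $r$ and let $w\to\infty$. By \eqref{gauss} and Lemma \ref{lin}, the finite-dimensional distributions and moments of $s\mapsto\Xi_{w,r}(ws)$ converge to those of
\[
\theta p_{1+r}(0)\,h_{k-1}(G(1,s),\sigma_1^2)\,h_{k-1}(G(r,s),\sigma_r^2).
\]
This stationary process has mean $\mu(r)=\theta p_1(0)(k-1)!\,c_0^{k-1}(1+r)^{-2}$. By Wick's formula, its covariance tends to zero at infinity. So the average of $\Xi_{w,r}$ over an interval of length $Kw$ is close to $\mu(r)$ in $L^2$, if first $K$ and then $w$ is taken large. Cutting $[0,Tt]$ into such intervals shows that the average over $[0,Tt]$ tends to $\mu(r)$ when $w\to\infty$ and $T/w\to\infty$.

By \eqref{QV}, \eqref{dom} and $\theta Vp_1(0)=2c_0/k$, it follows that
\[
\frac{\la\mathcal M\ra_{Tt}}{T\log T}\to Vt\int_0^\infty\mu(r)dr=\frac{2(k-1)!\,c_0^k}k\,t\quad\text{in }L^2 .
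\]
Finally, $\sup_x|\phi(s,x)|\le C\int_1^\infty|H_w(s)|w^{-\delta}dw$ is bounded in every $L^p$. Therefore $E\sum_{s\le Tt}|\Delta\mathcal M_s|^4=O(T\log T)$, which gives the Lindeberg condition. The martingale central limit theorem \cite[Ch.~VIII]{JS} completes the proof.\bx

\subsection{Proof of Theorem \ref{T3}}\label{poisson}

Let $N_0$ be Poisson. The proof of Lemma \ref{lin} applies to $\eta=N_s$, with constants independent of $s\ge0$. Lemmas \ref{K} and \ref{CF} and the estimates of Proposition \ref{LE} use no other property of $\eta$. They therefore remain valid, with $e_p(u)$ defined as a supremum over $s$.

Put $\F_s=\F_0$ for $s<0$, and $F^u_t=E[F(N_t)\mid\F_{t-u}]$. All stochastic integrals are now restricted to positive times. The difference $F^u_t-F^{2u}_t$ vanishes for $t\le u$, and its norm is always at most $2e_p(u)$. Thus \eqref{small} holds on any time interval of length $T$, and \eqref{large} holds with $P_tF(N_0)$ in place of $\Phi(\theta)$.

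This last change adds an error bounded by $R_T=\int_0^T|P_tF(N_0)-\Phi(\theta)|dt$. We have $\|X_t(N_0)\|_2\le Ct^{-d/(2\alpha)}$. So for $\beta<1$, Proposition \ref{LE}(a) gives $ER_T=O(T^{2-\delta})+o(T^{1/2})$. This is negligible in every case, because $2-\delta<1/\delta$. For $\beta=1$ we have $ER_T\le\int_0^Te_2(t)dt$. This is $O(T^{1/2})$ in Theorem \ref{T2}(b) and $o(T^{1/2})$ in Theorem \ref{T2}(c). The proof of convergence in Section \ref{diff} now applies without change, with the same constants $D^L$.

In Theorem \ref{T1}(a) and (b), the times $t\le b$ contribute $O(b)$ to $I_T$. For $t>b$ we integrate \eqref{dec} from 0, and the initial term $X_t(N_0)$ contributes $o(T^{1/2})$. So \eqref{BG} holds with $s>0$. This replaces $\xi$ by $\xi^0$ in (a) and has no effect in (b).

In Theorem \ref{T1}(c) and (d) and Theorem \ref{T2}(b), Lemma \ref{ito1} and formula \eqref{ito2} hold for $t\ge2u$. For $t<2u$, the two quantities compared there are each $O(u^{(1-\delta)/2})$ in $L^2$ in the first case, and $O(u^{-1/2})$ in the second. Summed over the scales $u\le L$, these times contribute $O(L^{(3-\delta)/2})$ and $O(L^{1/2})$ respectively. This is negligible, since $L=O(b)$ in the first case and $L\le T$ in the second.

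For $\beta=1$, the covariance in \eqref{gauss} is now reduced by $c_0(w+w'+s+s')^{1-\delta}$. Its proof gives the stationary field $G$ if the time origin is moved to a point $s_0$ with $s_0/T\to\infty$. The law of large numbers in Section \ref{crit} therefore persists, because the intervals starting before time $w(T/w)^{1/2}$ form a vanishing fraction of $[0,Tt]$.

Tightness in Theorems \ref{T1}(a) and \ref{T2}(a) follows as before. Let $H$ be the exponent of the norming. On an interval of length $L\ge1$, use \eqref{small} and
\[
\|F^L_t-\Phi(\theta)\|_p\le e_p(L\wedge t)\le C(L\wedge t)^{H-1}.
\]
These bound the increment of $S$ by $CL^H$ in $L^p$.

It remains to identify the limit in Theorem \ref{T2}(a). The times before $Tw$ contribute $O(w^H)$ to $T^{-H}S_T(t)$. The argument of Section \ref{herm} then gives $\frac{\Phi^{(k)}(\theta)}{k!}\int_w^th_k(G_s^w,\sigma_w^2)ds$ in place of \eqref{hw}, jointly for any finite set of values of $w$. The approximation error is at most $Cw^{H-1/2}+o(1)$ in $L^2$. By Fatou's lemma these integrals are Cauchy in $L^2$ as $w\to0$, and their limit is the limit of $T^{-H}S_T$.\bx

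\subsection{Proof of Corollary \ref{C}}

By \eqref{Phi}, $\Phi(\rho)=1-e^{-c'\rho}$ for some $c'\ge0$. Since $\nu_\rho$ has intensity $\rho\lambda$, we have $c'>0$. Hence $\Phi'(\theta)>0$ and $\Lambda>0$, and it only remains to show that $D_F>0$.

Infinitely divisible random measures are associated: any two bounded increasing functions of such a measure have non-negative covariance \cite{E}. Both $F$ and $P_tF$ are increasing. So in equilibrium the covariance $r(t)$ of $F(N_0)$ and $F(N_t)$ is non-negative, and $D_F=2\int_0^\infty r(t)dt$. This is positive, because $r$ is continuous and $r(0)>0$.\bx

\end{document}
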